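\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{A Lindeberg--Feller Theorem for $L$-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the central limit theorem for
$L$-statistics with arbitrary nonnegative weights and an arbitrary parent
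distribution, both of which may change with the sample size. First, we
characterize asymptotic normality that persists under small Lipschitz
perturbations of the weights. No smoothness, moment or regular variation
assumption is made. Second, we prove a rigidity theorem which shows that, under
Feller's negligibility condition, persistence is automatic for a large class
of weights, including all monotone ones. Third, for a fixed weight measure and
a regularly varying norming, we reduce the criterion to deterministic
conditions. Finally, for trimmed $L$-statistics we classify the limits that
hold jointly with the uniform quantile process. Such a limit is normal only if
the statistic is asymptotically linear, and the bootstrap is then consistent.
\end{abstract}

\section{Introduction}

We ask when the central limit theorem holds for
\[
  T_n=\sum_{i=1}^n c_{ni}X_{(i)},
\]
where $X_{(1)}\le\dots\le X_{(n)}$ are the order statistics of an i.i.d.\
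sample and $c_{ni}\ge0$. Nothing else is assumed about the weights or the
distribution.

Sufficient conditions are classical \cite{cgj,sh72,st74}. They trade smoothness
of the weights against smoothness and moments of the distribution. Kaji
\cite{kaji} derives such conditions, also for random weights, from weak
convergence of the quantile process in $L_1$. Beare and Kaji \cite{bk1,bk2}
have since found exactly when that process and its primitive converge. For an
individual statistic, exact conditions are known for particular shapes of
weights: the sample mean, a single order statistic \cite{bdh,smirnov}, the
trimmed mean \cite{st73}, and moderately trimmed sums \cite{chm,gp}. Hecker
\cite{hecker} treats general weights for a uniform parent. The closest
predecessors of this paper are the theorems of Mason and Shorack
\cite{ms90,ms92}, in which the distribution is arbitrary and the weights come
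from a smooth, regularly varying score function.

Once both the weights and the distribution are irregular, there may be no
influence function around which to expand. Indeed, $T_n$ can be asymptotically
normal when all the weight sits on jumps of the quantile function
(Example~\ref{ex:peter}). We therefore use monotonicity in place of
differentiability. On the logit scale of ranks, $T_n$ splits into about
$\log n$ blocks. They are increasing functions of the sample, and their
correlations decay geometrically. They play the part of the summands in the
Lindeberg--Feller theorem.

The argument has four stages. First, we characterize normality that is
\emph{persistent}, meaning that it survives small Lipschitz perturbations of
the weights: the large blocks must be linear in the normal scores, and the
small ones must obey a Lindeberg condition (Theorem~\ref{thm:main}). Second, we
give conditions under which normality of $T_n$ alone forces persistence
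(Theorem~\ref{thm:auto}). This step rests on a rigidity property of additive
functionals of the Ornstein--Uhlenbeck process. Third, we make the criterion
deterministic for a fixed weight measure (Theorem~\ref{thm:fixed}). Fourth, we
extend the limit laws of Smirnov \cite{smirnov} and Stigler \cite{st73} to
arbitrary trimmed weights (Theorem~\ref{thm:trim}).

One question is left open. We do not know whether \emph{every} asymptotically
normal $T_n$ is persistently normal. For nonnegative weights outside
Section~\ref{sec:auto}, our conditions are sufficient for normality, but their
necessity is proved only for persistent normality.

\begin{exa}[Outlier robustness]
The test proposed in \cite{kaji} compares an estimator with a version that
downweights outliers, so it needs their joint law. Suppose that observations
are downweighted by a Lipschitz function of their logit ranks.
Theorem~\ref{thm:main} says exactly when all such comparisons have jointly
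normal limits. Some continuity of the reweighting is needed here, since the
mean of Bernoulli variables is asymptotically normal and its version trimmed
sharply at the jump of the quantile function is not \cite{st73}. A sharply
trimmed statistic is itself of the form $T_n$, and the theorem applies to it
directly.
\end{exa}

Section~\ref{sec:setup} fixes notation, and
Sections~\ref{sec:main}--\ref{sec:trim} state the four theorems.
Section~\ref{sec:proofs} proves them. The Appendix collects the facts about
uniform order statistics that we use.

\section{The Setup}\label{sec:setup}

Write $X_{(i)}=Q(U_{(i)})$, where $U_1,\dots,U_n$ are independent and uniform
on $(0,1)$ and $Q:(0,1)\to\R$ is nondecreasing and left-continuous. The
function $Q$ may depend on $n$, and norming constants are absorbed in the
weights. In the \emph{fixed model}, $Q$ does not depend on $n$ and
$c_{ni}=a_n^{-1}K(\frac{i-1}n,\frac in]$ for a finite measure $K$ on $(0,1)$
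and constants $a_n>0$. In that case $T_n=a_n^{-1}\int\mathbb{Q}_n\,dK$, where
$\mathbb{Q}_n$ is the empirical quantile function.

We usually suppress dependence on $n$. Put
\[
  t(u)=\tfrac12\log\frac u{1-u},\quad p_i=\frac i{n+1},\quad t_i=t(p_i),\quad
  \ell_n=\tfrac12\log n,\quad h_n(u)=\sqrt{\frac{u(1-u)}n}.
\]
The logit ranks $t_i$ run from $-\ell_n$ to $\ell_n$. Let
$\zeta_i(u)=\Phi^{-1}(\Pr(U_{(i)}\le u))$. The \emph{normal score}
$Z_i=\zeta_i(U_{(i)})$ is exactly standard normal. The nondecreasing function
\[
  g_i(z)=c_{ni}\bigl[Q(\zeta_i^{-1}(z))-Q(\zeta_i^{-1}(0))\bigr]
\]
is the $\Phi(z)$-quantile of $c_{ni}X_{(i)}$ minus its median. For
$w:\R\to\R$, define
\[
  S_n(w)=\sum_iw(t_i)g_i(Z_i),\quad G_n(w,z)=\sum_iw(t_i)g_i(z),\quad
  L_n(w)=\sum_iw(t_i)g_i(1)Z_i,
\]
and $R_n(w)=S_n(w)-L_n(w)$. Up to an additive constant, $S_n(w)$ is the
$L$-statistic with weights $w(t_i)c_{ni}$, and $S_n(1)$ is $T_n$.

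Let $\|w\|$ be the larger of the supremum norm and the Lipschitz constant of
$w$. A \emph{bump} is a nonnegative $1$-Lipschitz function supported in an
interval of length $2$. The bumps $\Lambda_k(t)=(1-|t-k|)_+$,
$k\in\mathbb{Z}$, sum to one. They define the blocks
\[
  Y_k=S_n(\Lambda_k),\qquad Y_k'=L_n(\Lambda_k),\qquad Y_k''=R_n(\Lambda_k),
  \qquad \gamma_k=G_n(\Lambda_k,1).
\]
Thus $Y_k'$ is the linear part of the block $Y_k$, and $Y_k''$ is its nonlinear
part. We also write $\tau(y)=(-1)\vee y\wedge1$ and
$\mathbb{V}_n(u)=\sqrt n(U_{(\lceil nu\rceil)}-u)$. The process $\mathbb{V}_n$
converges weakly to a Brownian bridge $\B$.

\begin{defn}
Random vectors $\xi_n$ are \emph{shift-tight} if $\xi_n-b_n$ is tight for some
constants $b_n$. They are \emph{asymptotically normal} if, in addition, every
subsequential limit is normal, possibly degenerate. We call $T_n$
\emph{persistently normal} if there is $\eps>0$ such that $S_n(w_n)$ is
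asymptotically normal whenever $\sup_n\|w_n-1\|\le\eps$.
\end{defn}

\section{Convergence of $L$-Statistics with Arbitrary Weights}\label{sec:main}

The following is our main result.

\begin{thm}[Lindeberg--Feller theorem]\label{thm:main}
For any nonnegative weights and any sequence of distributions, the following
statements are equivalent.
\begin{enumerate}[(i)]
\item $T_n$ is persistently normal.
\item $(S_n(w_n^1),\dots,S_n(w_n^d))$ is asymptotically normal for every $d$
and all sequences with $\sup_n\|w_n^j\|<\infty$.
\item The following four conditions hold.
\begin{enumerate}
\item[(L1)] For each $z$, $\sup_{w\text{ bump}}|G_n(w,z)-zG_n(w,1)|\to0$.
\item[(L2)] For each $\eps>0$, $\sum_k\Pr(|Y_k''|>\eps)\to0$.
\item[(L3)] The sums $\sum_k[\gamma_k^2+\E\tau(Y_k'')^2]$ are bounded.
\item[(L4)] For fixed $i<j$, $g_i(1)g_j(1)\to0$ and
$g_{n+1-i}(1)g_{n+1-j}(1)\to0$.
\end{enumerate}
\end{enumerate}
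When they hold, put $\hat S_n=\sum_k[Y_k'+\tau(Y_k'')]$. The L\'evy distance
between the law of $S_n(1)$ and $N(\E\hat S_n,\Var\hat S_n)$ tends to zero. The
variance is bounded away from zero if and only if the sums in (L3) are.
\end{thm}

Condition (L1) involves only the marginal laws of the order statistics. It says
that every local weighted sum of their quantile functions is nearly a normal
quantile function. Condition (L2) is Lindeberg's condition in its moment-free
form, and (L3) says that the norming is large enough. Condition (L4) lets at
most one extreme order statistic at each end contribute to the limit.

\begin{rem}
The blocks are not assumed to be negligible. For a sample quantile, at most two
blocks carry the whole statistic, and (L1) is the essential condition. For
sums with infinite variance, (L2) is. The functions in (ii) may change sign, so
(iii) also yields limit theorems for signed weights.
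\end{rem}

\section{Convergence without Reweighting}\label{sec:auto}

By Cram\'er's theorem, independent summands of a normal variable are normal.
Neighboring order statistics are strongly dependent, and we need a substitute.
We use Feller's negligibility condition, but only for the extreme terms:
\[
  \text{(F)}\qquad g_i(z)\to0\quad\text{and}\quad g_{n+1-i}(z)\to0
  \qquad\text{for all fixed $i$ and $z$.}
\]

\begin{defn}
Along a subsequence, the weights have an \emph{upward jump} at $(s_n)$ if there
are $\eta>0$ and ranks $i_n<j_n$ with $t_{i_n}-s_n\to0$, $t_{j_n}-s_n\to0$ and
$c_{nj_n}>(1+\eta)c_{ni_n}$. A \emph{downward jump} is defined by exchanging
the two weights. The weights have \emph{separated jumps} if no subsequence has
an upward jump at some $(s_n)$ and a downward jump at some $(s_n')$ with
$s_n-s_n'$ bounded.
\end{defn}

Weights that increase in $i$, or that decrease in $i$, have separated jumps.
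This covers the plug-in estimators of all spectral risk measures. So do weights
proportional to $J(p_i)$, where $J$ is positive, continuous and regularly
varying at $0$ and $1$. They keep the property when vanishing fractions of the
sample are trimmed.

\begin{thm}[Persistence]\label{thm:auto}
Assume (F) and one of the following.
\begin{enumerate}[(a)]
\item The weights have separated jumps.
\item The model is fixed, and $(T_n-b_n,\mathbb{V}_n)$ converges weakly for
some $b_n$. For some $t_0$, the jumps are separated among the ranks with
$t_i\le-t_0$, and also among those with $t_i\ge t_0$.
\end{enumerate}
If $T_n$ is asymptotically normal, then it is persistently normal. Hence $T_n$
is asymptotically normal if and only if (L1)--(L3) hold.
\end{thm}

In (b) the weights are unrestricted away from the tails, and the joint limit is
not assumed to be Gaussian. For their class of weights, Mason and Shorack
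\cite{ms92} do not need to assume (F).

\section{Convergence for a Fixed Weight Measure}\label{sec:fixed}

In the fixed model the criterion can be written without probabilities. Let
\[
  \Delta_n(w,z)=\frac1{a_n}\int w(t(u))\bigl[Q(u+zh_n(u))-Q(u)\bigr]\,dK(u)
\]
and $D_n(k,z)=\Delta_n(\Lambda_k,z)-\Delta_n(\Lambda_k,-z)$. The argument of
$Q$ lies in $(0,1)$ when $|z|<e^{\ell_n-|t(u)|}$.

\begin{thm}[Deterministic criterion]\label{thm:fixed}
In the fixed model, let $a_n$ be regularly varying, for instance
$a_n=n^{-1/2}$. Then $T_n$ is persistently normal if and only if the following
hold.
\begin{enumerate}
\item[(D1)] The sums $\sum_{|k|\le\ell_n-2}D_n(k,1)^2$ are bounded.
\item[(D2)] For each $|z|\le1$, $\Delta_n(w,z)-z\Delta_n(w,1)\to0$ uniformly
over bumps $w$ supported in $[1-\ell_n,\ell_n-1]$.
\item[(D3)] For each $y>1$,
\[
  K(0,\tfrac yn]\,\bigl[Q(\tfrac yn)-Q(\tfrac1{yn})\bigr]
  +K[1-\tfrac yn,1)\,\bigl[Q(1-\tfrac1{yn})-Q(1-\tfrac yn)\bigr]=o(a_n).
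\]
\end{enumerate}
\end{thm}

\begin{rem}
For the sample mean with $a_n=n^{-1/2}$, $D_n(k,1)$ tends to
$2\int\Lambda_k(t(u))\sqrt{u(1-u)}\,dQ(u)$. The condition
$\int\sqrt{F(1-F)}<\infty$ of the $L_1$ theory \cite{bk1,kaji} makes these
limits summable. Condition (D1) asks only for square summability.
\end{rem}

\begin{exa}[A normal limit without a derivative]\label{ex:peter}
Let $K=\sum_{j\ge1}2^{-j}\delta_{2^{-j}}$ and
$dQ=\sum_{j\ge1}2^j\delta_{2^{-j}}$. For $w$ and $z$ as in (D2),
\[
  a_n\Delta_n(w,z)=\1\{z>0\}\sum_jw(t(2^{-j})).
\]
Hence (D1)--(D3) hold with $a_n=\sqrt{\log n}$, and $T_n$ is asymptotically
normal. The limits are nondegenerate by Lemma~\ref{lem:size} and
\eqref{eq:DG} below.
\end{exa}

\section{Convergence of Trimmed $L$-Statistics}\label{sec:trim}

In this section the model is fixed and $K$ is supported in a compact subset of
$(0,1)$. Both $K$ and $dQ$ may be singular, and $a_n$ is arbitrary.

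\begin{thm}[Limit laws]\label{thm:trim}
There are constants $b_n$ such that $(T_n-b_n,\mathbb{V}_n)\leadsto(\xi,\B)$
with $\xi$ nondegenerate if and only if $a_n$ is regularly varying with some
index $-\alpha/2\le0$ and one of the following holds.
\begin{enumerate}[(a)]
\item $\alpha>0$, and the measures $a_n^{-1}|Q(u\pm n^{-1/2})-Q(u)|\,dK(u)$
converge weakly to measures $\nu_\pm$ that are not both zero. With
$b_n=a_n^{-1}\int Q\,dK$, the limit is
\[
  \xi=\int(\B\vee0)^\alpha\,d\nu_+-\int(-\B\vee0)^\alpha\,d\nu_-.
\]
\item $\alpha=0$, and $a_n^{-1}[Q(u+n^{-1/2})-Q(u-n^{-1/2})]\,dK(u)$ converges
weakly to a measure $\nu\ne0$. Up to a constant, the limit is
$\xi=\nu\{u:\B(u)>0\}$.
\end{enumerate}
The variable $\xi$ is normal if and only if $\alpha=1$ and $\nu_+=\nu_-$.
\end{thm}

When $K$ is a point mass, these are Smirnov's types \cite{smirnov}.

\begin{exa}
Let $dK=J\,du$, where $J$ has one-sided limits everywhere, and let
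$a_n=n^{-1/2}$. Fubini's theorem gives $d\nu_\pm=J(u\mp)\,dQ(u)$. Suppose these
measures are not both zero. Then $T_n$ is asymptotically normal if and only if
$J(u-)=J(u+)$ at every jump of $Q$. When $J$ is the indicator of an interval,
this is Stigler's theorem \cite{st73}. In general it says that no arrangement
of common jumps, finite or infinite, can cancel to give a normal law.
\end{exa}

In the normal case the delta method becomes available. Let $I(u)=u$.

\begin{cor}[Linearity and bootstrap]\label{cor:boot}
Suppose that $\xi$ in Theorem~\ref{thm:trim} is normal, and put $\nu=\nu_+$.
Let $\hat{\mathbb{U}}_n$ be random $(0,1)$-valued functions such that
$\sqrt n(\hat{\mathbb{U}}_n-I)$ converges weakly, uniformly on the support of
$K$, to a continuous process. Then
\[
  \frac1{a_n}\int\bigl[Q(\hat{\mathbb{U}}_n)-Q\bigr]\,dK
  =\int\sqrt n(\hat{\mathbb{U}}_n-I)\,d\nu+o_P(1).
\]
In particular, $T_n$ is asymptotically linear and the nonparametric bootstrap
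is consistent in probability.
\end{cor}

\section{Proofs}\label{sec:proofs}

The letters $C$ and $\kappa$ denote positive constants that do not depend on
$n$ and may change from line to line. A random variable is \emph{increasing} if
it is a nondecreasing function of $(U_1,\dots,U_n)$. Examples are $S_n(w)$ and
$L_n(w)$ for $w\ge0$. Increasing variables are associated, that is, any two
bounded nondecreasing functions of them have nonnegative covariance.
Association passes to weak limits \cite{epw}. We use Newman's inequality
\cite{newman}: for square-integrable associated variables,
\begin{equation}\label{eq:newman}
  \Bigl|\E e^{\ii\sum_j\lambda_jA_j}-\prod_j\E e^{\ii\lambda_jA_j}\Bigr|
  \le\sum_{j<l}|\lambda_j\lambda_l|\Cov(A_j,A_l).
\end{equation}
A real sequence $(s_n)$ is \emph{interior} if $\ell_n-|s_n|\to\infty$. Every
sequence of intervals of bounded length has a subsequence of one of two kinds.
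Either the centers are interior, or the intervals contain $t_i$ only for $i$
within a fixed distance of $1$ or of $n$.

\subsection{Convergence of $L$-Statistics with Arbitrary Weights}

The first lemma is the blocking argument of \cite{newman}.

\begin{lem}\label{lem:block}
Let $W_k$ be square-integrable functions of $\{Z_i:|t_i-k|<1\}$, finitely many
of them nonzero, and let $v=\sum_k\Var W_k$. Then $\Var\sum_kW_k\le Cv$. If the
$W_k$ are increasing and $m\ge1$, then $\mathbb{Z}$ can be cut into runs of $m$
consecutive integers whose sums $\tilde W_r$ satisfy
\[
  0\le\Var\sum_kW_k-\sum_r\Var\tilde W_r\le\frac{Cv}m,\qquad
  \Bigl|\E e^{\ii\lambda\sum_kW_k}-\prod_r\E e^{\ii\lambda\tilde W_r}\Bigr|
  \le\frac{C\lambda^2v}m.
\]
The constant $C$ is absolute.
\end{lem}

\begin{proof}
Lemma~\ref{lem:dep}(b) gives
$|\Cov(W_k,W_l)|\le e^{2-|k-l|}(\Var W_k+\Var W_l)/2$, and the first claim
follows. Among the $m$ possible cuttings, a fraction at most $|k-l|/m$
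separates $k$ from $l$. So for one of them the covariances between different
runs sum to at most $Cv/m$. Now apply \eqref{eq:newman}.
\end{proof}

\begin{lem}\label{lem:size}
If $T_n$ is shift-tight, then for each $z$ the quantities
\[
  \sup_{w\text{ bump}}|G_n(w,z)|,\qquad\sum_k\E\tau(Y_k)^2,\qquad
  \sum_kG_n(\Lambda_k,z)^2
\]
are bounded. The two sums tend to zero along any subsequence on which
$T_n-b_n\to0$ in probability for some $b_n$.
\end{lem}

\begin{proof}
Let $w_n$ be bumps and $z>0$. Both $S_n(w_n)$ and $S_n(1-w_n)$ are increasing,
so $S_n(w_n)$ is shift-tight by Lemma~\ref{lem:dep}(a). By
Lemma~\ref{lem:gauss}(b), each of the events $S_n(w_n)\ge G_n(w_n,z)$ and
$S_n(w_n)\le G_n(w_n,-z)$ has probability at least $\kappa(z)$. Hence
$G_n(w_n,z)-G_n(w_n,-z)$ is bounded. This proves the first claim.

Next let $W_k=\tau(Y_k)$ and $v=\sum_k\Var W_k$. Since $y-\tau(y)$ is
nondecreasing, Lemma~\ref{lem:dep}(a) shows that $\sum_kW_k$ is shift-tight,
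and that it degenerates when $T_n$ does. Let $\phi$ be its characteristic
function. Since $|\tilde W_r|\le m$, symmetrization gives
$|\E e^{\ii\lambda\tilde W_r}|\le\exp(-\lambda^2\Var\tilde W_r/3)$ for
$|\lambda|\le1/(2m)$. Also $\sum_r\Var\tilde W_r\ge v$ by association. Taking
for $m$ a large absolute constant in Lemma~\ref{lem:block}, we get
\[
  |\phi(\lambda)|\le e^{-\lambda^2v/3}+\frac{C\lambda^2v}m
  \le1-\frac{\lambda^2v}8\qquad\text{if }|\lambda|\le\frac1{2m}
  \text{ and }\lambda^2v\le1.
\]
If $v\to\infty$ along a subsequence, the choice $\lambda=v^{-1/2}$ contradicts
shift-tightness. So $v$ is bounded. In the degenerate case, a fixed small
$\lambda$ gives $v\to0$.

Each $W_k$ is nonnegative, and also nonpositive, with probability at least
$\kappa(0)$. Thus $(\E W_k)^2\le C\Var W_k$. Finally,
$\E W_k^2\ge\kappa(|z|)\,\tau(G_n(\Lambda_k,z))^2$ for every real $z$.
\end{proof}

Multiplying a bump $w$ by the functions $\Lambda_j(\cdot/\delta)$, where
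$0<\delta<1$, splits it into at most $2/\delta+3$ \emph{pieces} $w^j$. Each
piece is supported in an interval of length $2\delta$ and equals $1+1/\delta$
times a bump.

\begin{lem}\label{lem:lin}
If (L1) holds and $\sup_{w\text{ bump}}G_n(w,1)$ is bounded, then $R_n(w)\to0$
in probability, uniformly over bumps $w$.
\end{lem}

\begin{proof}
By monotonicity in $z$, (L1) holds uniformly on compact sets. Fix $\eta>0$. By
Lemma~\ref{lem:gauss}(b) there are $z_0$ and $\delta$ such that, with
probability at least $1-\eta$, the scores in the support of $w$ are bounded by
$z_0$ and those in each piece differ by at most $\eta$. Let $z_-$ and $z_+$ be
the smallest and largest scores in the piece $w^j$. Then $S_n(w^j)$ lies
between the numbers $G_n(w^j,z_\pm)$, and $L_n(w^j)$ lies between the numbers
$z_\pm G_n(w^j,1)$. Summing over the pieces gives
$|R_n(w)|\le\eta G_n(w,1)+o(1)$ on that event.
\end{proof}

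\begin{lem}\label{lem:lind}
If $T_n$ is asymptotically normal and (L1) holds, then (L2) and (L3) hold.
\end{lem}

\begin{proof}
Minkowski's inequality gives $\E Y_k'^2\le\gamma_k^2$ and
$\E Y_k'^4\le3\gamma_k^4$. So (L3) follows from Lemma~\ref{lem:size}.

Let $\mathcal{K}$ be the set of $k$ with
$\gamma_k^2+\E\tau(Y_k)^2\le\delta_n$. Its complement has at most $C/\delta_n$
elements. If $\delta_n\to0$ slowly enough, they contribute $o(1)$ to (L2), by
Lemma~\ref{lem:lin}. Moreover $\sum_{\mathcal K}\E Y_k'^4\le C\delta_n$. It
remains to show that $\sum_{\mathcal K}\Pr(|Y_k|>\eps)\to0$.

Suppose that $\sum_{\mathcal K}\Pr(Y_k>\eps)\ge\beta>0$ along a subsequence;
the lower tail is treated in the same way. The individual terms tend to zero
uniformly. So for fixed $N$ and large $n$, $\mathcal{K}$ contains $N$ disjoint
sets on each of which the sum lies in $[\beta/(2N),\beta/N]$. By
Lemma~\ref{lem:block}, the number of $k$ in such a set with $Y_k>\eps$ has
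variance at most $C$ times its mean. It is therefore positive with probability
at least $\kappa/N$, where $\kappa$ does not depend on $N$. Put
\[
  A=\sum_k\bigl[(Y_k-\eps/2)_+\wedge(\eps/2)\bigr].
\]
By association, $\Pr(A\ge N\eps/2)\ge(\kappa/N)^N$.

On the other hand, $A$ and $T_n-A$ are increasing, and $\E A$ is bounded by
Lemma~\ref{lem:size}. Lemma~\ref{lem:dep}(a) and the normality of the limits
give $\limsup_n\Pr(A\ge x)\le Ce^{-\kappa x^2}$ for all $x>0$. The two bounds
are incompatible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i). We prove (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii).

(i) $\Rightarrow$ (iii). Let $\sup_n\|w_n\|<\infty$. The pair
$(S_n(1),S_n(w_n))$ is shift-tight. If $(\xi,\xi')$ is one of its limits, then
$\xi+\lambda\xi'$ is normal for all small $\lambda$. Its cumulants of order at
least three are polynomials in $\lambda$ and so vanish identically. Hence
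$\xi'$ is normal. Thus $S_n(w_n)$ is asymptotically normal for every bounded
sequence $w_n$.

To prove (L1), fix $z$, bumps $w_n$ and $\eta\in(0,1/4)$. By
Lemma~\ref{lem:gauss}(b) we can choose $\delta$ so small that, for
$y\in\{0,1,z\}$ and every piece $w_n^j$,
\[
  \Pr\bigl(S_n(w_n^j)\le G_n(w_n^j,y)\bigr)\ge\Phi(y-\eta),\qquad
  \Pr\bigl(S_n(w_n^j)\ge G_n(w_n^j,y)\bigr)\ge1-\Phi(y+\eta).
\]
Indeed, the first event occurs if one fixed score of the piece is at most
$y-\eta/2$ and the others are within $\eta/2$ of it. The second is similar.

The variables $S_n(w_n^j)$ are tight, by Lemmas~\ref{lem:size}
and~\ref{lem:gauss}(b). So any subsequence has a further subsequence on which
$S_n(w_n^j)\leadsto N(b_j,\sigma_j^2)$ and $G_n(w_n^j,y)\to G^j(y)$ for all the
pieces. The two inequalities give $|G^j(y)-b_j-\sigma_jy|\le\eta\sigma_j$.
Since $G^j(0)=0$, we get $|G^j(y)-\sigma_jy|\le2\eta\sigma_j$. Sum over $j$ and
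put $\sigma=\sum_j\sigma_j$. The case $y=1$ gives
$\sigma\le2\lim G_n(w_n,1)\le C$, and then
\[
  \lim|G_n(w_n,z)-zG_n(w_n,1)|\le2\eta\sigma(1+|z|)\le C\eta(1+|z|).
\]
Since $\eta$ is arbitrary, (L1) holds. Lemma~\ref{lem:lind} gives (L2) and
(L3).

To prove (L4), fix $i<j$ and pass to a subsequence on which
$g_l(1)\to\theta_l$ for $i\le l\le j$. Suppose that $\theta_i\theta_j>0$, and
put $\theta=\sum_l\theta_l$. A bounded sequence $w_n$ selects exactly the ranks
$i,\dots,j$. By (L1) and Lemma~\ref{lem:gauss}(c), in whose notation we work,
$\xi'=\sum_l\theta_l\psi_l(\Gamma_l)$ is a centered normal variable. The event
$\Gamma_1>x$ has probability $e^{-x}$, and on it
$\xi'\ge(\theta-o(1))\sqrt{2x}$ as $x\to\infty$. Therefore
$\Var\xi'\ge\theta^2$. This is equality in Minkowski's inequality, which forces
$\psi_i(\Gamma_i)=\psi_j(\Gamma_j)$ almost surely. That is impossible, because
$(\Gamma_i,\Gamma_j)$ has a density. The upper end is symmetric.

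(iii) $\Rightarrow$ (ii). It suffices to treat a single sequence $w=w_n\ge0$
with $\|w\|\le1$. Indeed, if all nonnegative combinations of the coordinates of
a vector are normal, the cumulant argument above shows that the vector is
normal. Also, every $w$ is the difference of a nonnegative function and a
constant.

By (L3), Lemma~\ref{lem:lin} applies. Call $k$ \emph{large} if
$\gamma_k>\delta_n$, and \emph{small} otherwise. There are at most
$C/\delta_n^2$ large indices. So we can let $\delta_n\to0$ so slowly that
\[
  \sum_{k\text{ large}}\E|\tau(R_n(w\Lambda_k))|\to0.
\]
We have $\sum_{k\text{ small}}\E Y_k'^4\to0$. By this and (L2), there are
$\eps_n\to0$ such that the events $E_k=\{|Y_k'|\vee|Y_k''|>\eps_n/2\}$ satisfy
$\sum_{k\text{ small}}\Pr(E_k)\to0$.

Now $Y_k=S_n(w\Lambda_k)+S_n((1-w)\Lambda_k)$. The last term is nonnegative,
and also nonpositive, with probability at least $\kappa(0)$. By association,
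\[
  \Pr(|S_n(w\Lambda_k)|>x)\le C\Pr(|Y_k|>x),\qquad x>0.
\]
Define increasing variables $W_k=L_n(w\Lambda_k)$ for large $k$, and
$W_k=(-\eps_n)\vee S_n(w\Lambda_k)\wedge\eps_n$ for small $k$. The preceding
bounds show that $S_n(w)-\sum_kW_k\to0$ in probability and that
$\sum_k\Var W_k$ is bounded.

Fix $m$ and $\lambda$, and form the runs of Lemma~\ref{lem:block}. We claim
that
\begin{equation}\label{eq:runs}
  \sum_r\Bigl|\E e^{\ii\lambda(\tilde W_r-\E\tilde W_r)}
  -e^{-\lambda^2\Var\tilde W_r/2}\Bigr|\to0.
\end{equation}
Fix $\beta>0$. By Taylor's formula, the runs in which all $\gamma_k\le\beta$
contribute at most
\[
  C\sum_{k:\gamma_k\le\beta}\E|W_k-\E W_k|^3\le C(\beta+\eps_n).
\]
There are at most $C/\beta^2$ other runs. In each, $\tilde W_r$ is within
$m(\eps_n+\delta_n)$ in $L_2$ of the sum of the $L_n(w\Lambda_k)$ over the run,
and this sum has bounded fourth moment. For interior runs the sum is
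asymptotically normal by Lemma~\ref{lem:gauss}(a). For runs confined to extreme
ranks, (L4) leaves at most one nonvanishing term, and that term is exactly
normal. So each of these runs contributes $o(1)$. Letting $\beta\to0$ proves
\eqref{eq:runs}.

By Lemma~\ref{lem:block} and \eqref{eq:runs}, the characteristic function of
$\sum_k(W_k-\E W_k)$ is within $C\lambda^2/m+o(1)$ of
$\exp(-\lambda^2\Var(\sum_kW_k)/2)$. Letting $m\to\infty$ proves (ii).

For the last assertions, take $w=1$ and put $e_k=Y_k'+\tau(Y_k'')-W_k$. For
large $k$, $e_k=\tau(Y_k'')$. For small $k$, $|e_k|\le(|Y_k'|+2)\1_{E_k}$.
Hence $\sum_k\E(|e_k|+e_k^2)\to0$. By Lemma~\ref{lem:block}, the means of
$\hat S_n$ and $\sum_kW_k$ differ by $o(1)$, and so do their variances. The
same lemma bounds $\Var\hat S_n$ by a multiple of the sum in (L3). Conversely,
if $\Var\hat S_n\to0$ along a subsequence, that sum tends to zero by
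Lemma~\ref{lem:size}.
\end{proof}

\subsection{Convergence without Reweighting}

Let $Z$ be the stationary Ornstein--Uhlenbeck process with covariance
$e^{-|s-t|}$. For an interior sequence $(s_n)$, define measures $M_n$ on $\R^2$
by
\begin{equation}\label{eq:Mn}
  \int\phi\,dM_n=\sum_i\int\phi(t_i-s_n,z)\,dg_i(z)
  =\int\sum_ic_{ni}\,\phi(t_i-s_n,\zeta_i(v))\,dQ(v).
\end{equation}
A \emph{tangent} is a vague subsequential limit $M$ of such measures. It is
\emph{linear} if $M=\nu(dt)\,dz$ for some measure $\nu$. For continuous $f$ and
compactly supported continuous $w$, put
\[
  \Psi^M_w(f)=\int w(t)\bigl[\1\{z<f(t)\}-\1\{z<0\}\bigr]\,M(dt,dz).
\]
By Fubini's theorem, the graph of $Z$ is almost surely $M$-null. So, along the
subsequence defining $M$, Lemma~\ref{lem:gauss}(a) and Skorokhod's
representation give
\begin{equation}\label{eq:conv}
  S_n(w(\cdot-s_n))-\text{constants}\leadsto\Psi^M_w(Z),
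\end{equation}
jointly with the scores and jointly for finitely many $w$. The constants allow
for mass of $M$ on the line $z=0$. We write $w_N=\sum_{|k|\le N}\Lambda_k$.

\begin{lem}\label{lem:tan}
(a) Suppose that (F) holds and that $\sup_{w\text{ bump}}|G_n(w,z)|$ is bounded
for each $z$. Then (L1) holds if and only if every tangent is linear.

(b) In the fixed model, let $\tilde M_n$ be the image of
$a_n^{-1}dK(u)\,dQ(v)$ under $(u,v)\mapsto(t(u)-s_n,(v-u)/h_n(u))$. If one of
the sequences $M_n$ and $\tilde M_n$ is bounded on compact sets, so is the
other, and they have the same vague limits along the same subsequences.
\end{lem}

\begin{proof}
(a) Bumps confined to extreme ranks satisfy $G_n(w,z)\to0$ by (F). For bumps
$w_n(\cdot-s_n)$ with $(s_n)$ interior, pass to a subsequence on which
$w_n\to w$ uniformly and $M_n\to M$. The function $G_n(w_n(\cdot-s_n),\cdot)$
is the distribution function of $\int w_n(t)M_n(dt,\cdot)$, normalized to
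vanish at $0$. It converges to a linear function if and only if
$\int w(t)M(dt,\cdot)$ is a multiple of Lebesgue measure. This holds for all
bumps $w$ exactly when $M$ is linear.

(b) $M_n$ is the image of the same measure under
$(u,v)\mapsto(t_i-s_n,\zeta_i(v))$, where $i=\lceil nu\rceil$. Near an interior
sequence, $|u-p_i|\le1/n=o(h_n(u))$. By Lemma~\ref{lem:gauss}(a), the two maps
differ by $o(1)$, uniformly where either of them is bounded.
\end{proof}

\begin{lem}\label{lem:cramer}
Suppose that $M_n\to M$ and that $T_n-b_n$ converges, jointly with the scores,
to a centered normal variable $\xi$. Then
$\Psi_N=\Psi^M_{w_N}(Z)-\E\Psi^M_{w_N}(Z)$ converges in $L_2$ to
$\Psi=\E[\xi\mid Z]$. The variable $\Psi$ is normal. With $\sigma^2=\Var\Psi$,
\begin{equation}\label{eq:subg}
  \E e^{\lambda\Psi_N}\le e^{\lambda^2\sigma^2/2},\qquad\lambda\in\R.
\end{equation}
\end{lem}

\begin{proof}
Split $T_n$ by means of the three functions $\sum_{k<-N}\Lambda_k$, $w_N$ and
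$\sum_{k>N}\Lambda_k$, translated by $s_n$. By Lemma~\ref{lem:dep}(a), each
part is shift-tight and its limits have Gaussian tail bounds. A diagonal
argument and \eqref{eq:conv} give $\xi=A_N+\Psi_N+B_N$ for all $N$, where the
terms are centered. These variables, the differences $\Psi_{N'}-\Psi_N$ for
$N'>N$, and the values of $Z$ are jointly associated.

Since all covariances are nonnegative, $A_N$, $\Psi_N$ and $B_N$ have variance
at most $\Var\xi$. Also $\Var(\Psi_{N'}-\Psi_N)\le\Var\Psi_{N'}-\Var\Psi_N$. So
$\Psi_N$ converges in $L_2$ to a function $\Psi$ of $Z$. Put $V=\xi-\Psi$.

Lemma~\ref{lem:dep}(b) passes to the limit, first for bounded continuous
functions and then in $L_2$. It gives $|\Cov(A_N+B_N,Z_t)|\le Ce^{|t|-N}$, so
$\Cov(V,Z_t)=0$. By \eqref{eq:newman}, $V$ is independent of every finite sum
$\sum_j\lambda_jZ_{r_j}$ with $\lambda_j\ge0$. The joint characteristic
function is analytic in the $\lambda_j$, so $V$ is independent of $Z$. Thus
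$\Psi=\E[\xi\mid Z]$, and $\Psi$ is normal by Cram\'er's theorem \cite{cramer}.

Finally, association and Jensen's inequality give
$\E e^{\lambda\Psi}\ge\E e^{\lambda\Psi_N}\,\E e^{\lambda(\Psi-\Psi_N)}
\ge\E e^{\lambda\Psi_N}$.
\end{proof}

The next lemma is the key step. The tails of $\Psi$ bound $\sigma^2$ from
below, and a Poincar\'e-type inequality bounds it from above. The two bounds
are compatible only in the linear case. The upper bound adapts Chernoff's
Hermite expansion argument \cite{chernoff} to additive functionals.

\begin{lem}[Rigidity]\label{lem:rigid}
In Lemma~\ref{lem:cramer}, suppose that $M=\nu_z(dt)\,dz$. Suppose that for
each $z$, the inequality $\nu_y\ge\nu_z$ holds either for all $y>z$ or for all
$y<z$. Then $M$ is linear.
\end{lem}

\begin{proof}
For a finite signed measure $\mu$ with Fourier transform $\hat\mu$, put
\[
  \mathcal{E}_j(\mu)=\iint e^{-j|s-t|}\,\mu(ds)\,\mu(dt)
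  =\frac1\pi\int\frac j{j^2+\omega^2}\,|\hat\mu(\omega)|^2\,d\omega.
\]
We first show that
\begin{equation}\label{eq:energy}
  \mathcal{E}_1(w_N\nu_z)\le\sigma^2\qquad\text{for all $z$ and $N$.}
\end{equation}
Let $\mu=w_N\nu_z$ and $f(t)=\int e^{-|t-s|}\mu(ds)$. The law of $Z+rf$ has
density $\exp(r\int Z\,d\mu-r^2\mathcal{E}_1(\mu)/2)$ with respect to that of
$Z$. Jensen's inequality and \eqref{eq:subg} give
\[
  r\,\E\bigl[\Psi^M_{w_N}(Z+rf)-\Psi^M_{w_N}(Z)\bigr]
  \le\frac{r^2}2\bigl(\sigma^2+\mathcal{E}_1(\mu)\bigr).
\]
Suppose that $\nu_y\ge\nu_z$ for $y>z$. As $r\to\infty$, the expectation is at
least
\[
  \int\!\!\int_z^\infty\bigl[\Phi(y)-\Phi(y-rf(t))\bigr]\,dy\,\mu(dt)
  =r\,\mathcal{E}_1(\mu)+O(1).
\]
This proves \eqref{eq:energy}. In the other case let $r\to-\infty$.

In particular, the mass of $w_N\nu_z$ is bounded in $z$. Let $\varphi=\Phi'$,
let $H_j$ be the monic Hermite polynomials, and put
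$\mu_j=\int H_{j-1}(z)\varphi(z)\,\nu_z\,dz$. We have
\[
  \1\{z<Z_t\}-\Pr(z<Z_t)=\sum_{j\ge1}\frac{\varphi(z)H_{j-1}(z)}{j!}H_j(Z_t)
\]
in $L_2$, and the norm of the left side is integrable with respect to $w_NM$.
So the projection of $\Psi_N$ on the $j$th Wiener chaos is
$\int H_j(Z_t)w_N(t)\mu_j(dt)/j!$. This gives the first identity below, and
Parseval's identity in $z$ gives the second:
\[
  \Var\Psi_N=\sum_{j\ge1}\frac{\mathcal{E}_j(w_N\mu_j)}{j!},\qquad
  \int\mathcal{E}_1(w_N\nu_z)\varphi(z)\,dz
  =\sum_{j\ge1}\frac{j\,\mathcal{E}_1(w_N\mu_j)}{j!}.
\]
Subtracting and using \eqref{eq:energy}, we find
\[
  \sum_{j\ge2}\frac1{\pi j!}\int
  \frac{j(j^2-1)}{(1+\omega^2)(j^2+\omega^2)}\,
  |\widehat{w_N\mu_j}(\omega)|^2\,d\omega\le\sigma^2-\Var\Psi_N.
\]
The right side tends to zero as $N\to\infty$. So for $j\ge2$, $w_N\mu_j\to0$ in
the sense of distributions, which means that $\mu_j=0$. The Hermite polynomials
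are complete, so $M=\mu_1(dt)\,dz$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $M$ and $M'$ be Radon measures on $\R^2$. If
$\Psi^M_{w_N}(Z)-\Psi^{M'}_{w_N}(Z)-d_N\to0$ in probability for some constants
$d_N$, then $M=M'$.
\end{lem}

\begin{proof}
Let $f$ be smooth with compact support. By the Cameron--Martin theorem, $Z+f$
and $Z$ have equivalent laws, so the hypothesis also holds for $Z+f$. By
subtraction, the function $\1\{z<Z_t+f(t)\}-\1\{z<Z_t\}$ almost surely has the
same integral under $M$ and $M'$. Fix a continuous path of $Z$ for which this
holds for countably many $f$ approximating the functions $q\1_{(a,b)}$, with
$q,a,b$ rational. Then $M$ and $M'$ agree on the rational rectangles
$(a,b)\times[q,q')$ in the coordinates $(t,z-Z_t)$.
\end{proof}

In the fixed model, let $\Pi_n$ be the image of $a_n^{-1}dK(u)\,dQ(v)$ under
$(u,v)\mapsto(u,\sqrt n(v-u))$. For $s_n=0$, the measure $\tilde M_n$ is the
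image of $\Pi_n$ under the homeomorphism $(u,x)\mapsto(t(u),x/\sqrt{u(1-u)})$.
The scores then converge to $Z_{t(u)}=\B(u)/\sqrt{u(1-u)}$. The next lemma
follows Smirnov's convergence of types argument \cite{smirnov}.

\begin{lem}\label{lem:homog}
Suppose that $\Pi_n\to\Pi\ne0$ vaguely on $(0,1)\times\R$. Then $a_n$ is
regularly varying with some index $-\alpha/2\le0$. If $\alpha=0$, then
$\Pi=\nu\otimes\delta_0$ for some $\nu$. If $\alpha>0$, then for some $\nu_\pm$,
\[
  \Pi(du,dx)=\alpha|x|^{\alpha-1}
  \bigl[\1\{x>0\}\nu_+(du)+\1\{x<0\}\nu_-(du)\bigr]\,dx.
\]
\end{lem}

\begin{proof}
Let $m=\lfloor\lambda^2n\rfloor$ with $\lambda>0$. The image of $\Pi_n$ under
$x\mapsto x\sqrt{m/n}$ is $(a_m/a_n)\Pi_m$. So $a_m/a_n$ has a limit
$\theta(\lambda)\in(0,\infty)$, and the image of $\Pi$ under
$x\mapsto\lambda x$ is $\theta(\lambda)\Pi$. The function $\theta$ is
continuous and multiplicative, so $\theta(\lambda)=\lambda^{-\alpha}$. Thus
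$\Pi(A\times\lambda E)=\lambda^\alpha\Pi(A\times E)$ for Borel sets $A$ and
$E$. Taking for $E$ a symmetric interval shows that $\alpha\ge0$. Taking
$E=\{0\}$, $(0,1]$ and $[-1,0)$ gives the stated forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
Condition (F) implies (L4). By Lemmas~\ref{lem:size}, \ref{lem:lind}
and~\ref{lem:tan}(a), it suffices to show that every tangent $M$ is linear.
After passing to a further subsequence, Lemma~\ref{lem:cramer} applies to $M$.

(a) Along a further subsequence, one of the two kinds of jump does not occur at
bounded distance from $(s_n)$. Suppose there is no downward jump. Let
$\phi\ge0$ be continuous with compact support, let $y>0$, and put
$d=\lfloor ynh_n(v)\rfloor$. By Lemma~\ref{lem:gauss}(a), uniformly over the
$(i,v)$ for which $(t_i-s_n,\zeta_i(v))$ is bounded,
\[
  t_{i+d}-t_i\to0,\qquad\zeta_{i+d}(v)=\zeta_i(v)-y+o(1),\qquad
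  c_{ni}\le(1+o(1))\,c_{n,i+d}.
\]
Replace $i$ by $i+d$ in the last sum of \eqref{eq:Mn}. Since $\phi$ is
uniformly continuous and $M_n$ is bounded on compact sets, we obtain
\[
  \int\phi(t,z-y)\,dM\le\int\phi(t,z)\,dM.
\]
Thus, for each compactly supported continuous $w\ge0$, the measure
$\int w(t)M(dt,\cdot)$ has a nonincreasing density. Its right-continuous
version at $z$ is a positive linear functional of $w$, and so defines a measure
$\nu_z$. Hence $M=\nu_z(dt)\,dz$ with $\nu_z$ nonincreasing in $z$. If there is
no upward jump, the shift by $-d$ shows that $\nu_z$ is nondecreasing. In
either case Lemma~\ref{lem:rigid} applies.

(b) If $|s_n|\to\infty$, the proof of (a) applies. The remaining tangents are
translates of tangents with $s_n=0$, so let $s_n=0$. The function
$\E[\xi\mid Z]$ is determined by the joint limit law. By
Lemmas~\ref{lem:cramer} and~\ref{lem:unique}, the sequence $M_n$ has only one
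limit point $M$. So $\Pi_n$ converges, by Lemma~\ref{lem:tan}(b). If $M=0$,
there is nothing to prove. Otherwise Lemma~\ref{lem:homog} applies, and $M$ has
the same form in $z$ as $\Pi$ has in $x$.

If $\alpha\ge1$, Lemma~\ref{lem:rigid} shows that $M$ is linear. Suppose that
$\alpha<1$. On each of the regions $t>t_0$ and $t<-t_0$, the proof of (a) shows
that $M$ has a monotone density in $z$. With $\alpha<1$, this forces $M$ to
vanish there. Consequently $|\Psi|\le C(1+\max_{|t|\le t_0}|Z_t|^\alpha)$,
which has thinner tails than any nondegenerate normal variable. So $\Psi=0$,
and Lemma~\ref{lem:unique} gives $M=0$, a contradiction.
\end{proof}

\subsection{Convergence for a Fixed Weight Measure}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:gauss}(c), (D3) is equivalent to (F). Call $k$ \emph{inner}
if $|k|\le\ell_n-L$, where $L$ is a large constant. Under (F), the other blocks
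are bounded in number and tend to zero. Under (D3), the same holds for the
corresponding terms in (D1) and (D2).

Let $k$ be inner, let $i=\lceil nu\rceil$, and suppose that $t(u)$ or $t_i$ is
within $2$ of $k$. If $L$ is large enough, Lemma~\ref{lem:gauss}(a) gives
\begin{equation}\label{eq:sand}
  |t(u)-t_i|\le1,\qquad|\zeta_i(u\pm h_n(u))|\le2,\qquad
  |\zeta_i^{-1}(\pm1)-u|\le2h_n(u).
\end{equation}

\emph{Necessity.} Suppose that (F) fails, say at the lower end. By (L1) and
(L3), $g_i(1)\to\theta\in(0,\infty)$ for some fixed $i$ along a subsequence.
Then (L1) and Lemma~\ref{lem:gauss}(c) give
\[
  c_{ni}\bigl[Q(x/n)-Q(1/n)\bigr]\to\theta\bigl[\psi_i(x)-\psi_i(1)\bigr],
  \qquad x>0.
\]
Now $c_{2n,2i-1}+c_{2n,2i}=(a_n/a_{2n})c_{ni}$. So for some $j\in\{2i-1,2i\}$,
the ratio $c_{2n,j}/c_{ni}$ has a finite positive limit along a further
subsequence. Applying (L1) to the rank $j$ at sample size $2n$, we get
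$\psi_j(2x)=A\psi_i(x)+B$ for some constants $A$ and $B$. By \eqref{eq:psi},
$A=\sqrt2$ and $B=0$. Comparing the logarithmic terms of the squares gives
$2j-1=2(2i-1)$, which is impossible. Thus (D3) holds.

By Lemma~\ref{lem:tan}, all limits of $\tilde M_n$ are linear. Since
$\Delta_n(w(\cdot-s_n),\cdot)$ is the distribution function of
$\int w(t)\tilde M_n(dt,\cdot)$, (D2) follows. For inner $k$, \eqref{eq:sand}
gives
\begin{equation}\label{eq:DG}
  D_n(k,1)\le\sum_{|l-k|\le2}\bigl[G_n(\Lambda_l,2)-G_n(\Lambda_l,-2)\bigr],
\end{equation}
so (D1) follows from Lemma~\ref{lem:size}.

\emph{Sufficiency.} We use the identity
\begin{equation}\label{eq:scale}
  \Delta_n(w,z)=\frac{a_m}{a_n}\,\Delta_m\bigl(w,z\sqrt{m/n}\bigr).
\end{equation}
Take $m=\lfloor n/z_0^2\rfloor$ with $z_0\ge1$. For bumps centered at an
interior sequence, (D1) and (D2) then show that $\Delta_n(w,\cdot)$ is bounded
and asymptotically linear on $[-z_0,z_0]$. By Lemma~\ref{lem:tan}, (L1) holds
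and Lemma~\ref{lem:lin} applies. Condition (L4) follows from (F).

It remains to check (L2) and (L3). For inner $k$, let $\chi_k$ be as in
Lemma~\ref{lem:gauss}(d), and put $\rho_k=e^{\ell_n-|k|-5}$. For
$2\le2^j\le\rho_k$, put
\[
  d_{kj}=\sum_{|l-k|\le2}D_n(l,2^j).
\]
By \eqref{eq:sand}, $\gamma_k\le d_{kj}$, and $|Y_k|\le d_{kj}$ on the event
$\chi_k\le2^j$. Apply \eqref{eq:scale} and (D1) with
$m=\lfloor n4^{-j}\rfloor$; the indices involved satisfy $|l|\le\ell_m-2$.
Regular variation gives $a_m/a_n\le C(n/m)^q$ for some $q>0$ and all $m\le n$
\cite[Theorem 1.5.6]{bgt}. Hence $\sum_kd_{kj}^2\le C2^{4qj}$.

Fix $J\ge1$ and take $L\ge J+5$. All moments of $\chi_k$ are uniformly bounded,
so, summing over inner $k$,
\begin{align*}
  \sum_k\E\bigl[\tau(Y_k)^2;\chi_k>2^J\bigr]
  &\le\sum_{j>J}\ \sum_{k:\rho_k\ge2^j}d_{kj}^2\Pr(\chi_k>2^{j-1})
  +\sum_k\Pr(\chi_k>\rho_k/2)\\
  &\le C(2^{-J}+e^{-L}).
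\end{align*}
Together with the bound on $\sum_kd_{kJ}^2$, this proves (L3).

Let $0<\beta<\eps/2$. Only boundedly many blocks are not inner or have
$d_{kJ}>\beta$. By Lemma~\ref{lem:lin}, they contribute $o(1)$ to (L2). For the
other blocks,
\[
  \sum_k\Pr(|Y_k''|>\eps)
  \le\sum_k\Bigl[\Pr(|Y_k|>\eps/2)+\frac{48\gamma_k^4}{\eps^4}\Bigr]
  \le C(2^{-J}+e^{-L}+\beta^2),
\]
where $C$ depends on $\eps$ but not on $J$, $L$ or $\beta$. This proves (L2).
\end{proof}

\subsection{Convergence of Trimmed $L$-Statistics}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
We have
\begin{equation}\label{eq:rep}
  T_n-\frac1{a_n}\int Q\,dK
  =\int\bigl[\1\{x<\mathbb{V}_n(u)\}-\1\{x<0\}\bigr]\,\Pi_n(du,dx).
\end{equation}
Suppose that the joint limit exists. By Lemma~\ref{lem:size}, the measures
$M_n$ with $s_n=0$ are bounded on compact sets. For each limit point $M$,
\eqref{eq:conv} gives $\xi=\Psi^M_{w_N}(Z)+\text{constant}$ for all large $N$.
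By Lemma~\ref{lem:unique} the limit point is unique. It is nonzero because
$\xi$ is nondegenerate. So $\Pi_n\to\Pi\ne0$, and Lemma~\ref{lem:homog}
applies. The measures in (a) are $\Pi_n(du\times[0,1))$ and
$\Pi_n(du\times[-1,0))$, and the measure in (b) is their sum. Their convergence
follows from the form of $\Pi$.

Conversely, assume (a) or (b). Apply the assumed convergence at the sample
sizes $\lfloor n/x^2\rfloor$ and $\lfloor n/x^2\rfloor+1$, where $x>0$. By
monotonicity of $Q$ and regular variation, $\Pi_n$ converges to the measure in
Lemma~\ref{lem:homog}. As in \eqref{eq:conv}, formula \eqref{eq:rep} then gives
the stated limit. No further centering is needed when $\alpha>0$, because $\Pi$
does not charge the line $x=0$. The limit is nondegenerate by
Lemma~\ref{lem:unique}.

If $\alpha=1$ and $\nu_+=\nu_-$, then $\xi=\int\B\,d\nu_+$ is normal.
Conversely, suppose that $\xi$ is normal. The weights vanish in the tails, so
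Theorem~\ref{thm:auto}(b) applies and the tangent is linear. This means that
$\alpha=1$ and $\nu_+=\nu_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boot}]
Here $\Pi=\nu(du)\,dx$, which charges no graph. So if $f_n\to f$ uniformly on
the support of $K$ and $f$ is continuous, the right side of \eqref{eq:rep},
with $f_n$ in place of $\mathbb{V}_n$, tends to $\int f\,d\nu$. The extended
continuous mapping theorem gives the expansion.

Now let $\hat{\mathbb{U}}_n$ be the quantile function of a bootstrap sample
from $U_1,\dots,U_n$. Conditionally on the data,
$\sqrt n(\hat{\mathbb{U}}_n-I)-\mathbb{V}_n$ converges weakly to a Brownian
bridge on compact subintervals of $(0,1)$ \cite[Theorem 5.1]{bf}. So the
expansion applies both to the resample and to the sample. Subtracting the two
expansions proves consistency.
\end{proof}

\appendix
\section{Appendix: Supporting Lemmas}

Part (b) of the first lemma is the known maximal correlation of order
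statistics \cite{px,sm}. We include its short proof.

\begin{lem}\label{lem:dep}
(a) If $A$ and $B$ are associated and $m$ is a median of $B$, then for all $b$
and all $x>0$,
\[
  \Pr(|A+m-b|\ge x)\le2\Pr(|A+B-b|\ge x).
\]
(b) Let $i<j$. The correlation between a square-integrable function of
$(Z_l)_{l\le i}$ and one of $(Z_l)_{l\ge j}$ is at most $e^{-(t_j-t_i)}$ in
absolute value.
\end{lem}

\begin{proof}
(a) By association,
$\Pr(A+m-b\ge x)\le2\Pr(A+m-b\ge x,\,B\ge m)\le2\Pr(A+B-b\ge x)$. The lower
tail is similar.

(b) The order statistics form a Markov chain, so it suffices to consider
functions of $U_{(i)}$ and $U_{(j)}$. With $(a)_r=a(a+1)\cdots(a+r-1)$,
\[
  \E[U_{(i)}^r\mid U_{(j)}]=\frac{(i)_r}{(j)_r}U_{(j)}^r,\qquad
  \E[(1-U_{(j)})^r\mid U_{(i)}]=\frac{(n+1-j)_r}{(n+1-i)_r}(1-U_{(i)})^r.
\]
The composition of the two conditional expectations is self-adjoint, and it is
triangular on polynomials. Its eigenvalues are the products of the two ratios.
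The largest one with $r\ge1$ occurs at $r=1$ and equals $e^{-2(t_j-t_i)}$.
\end{proof}

\begin{lem}\label{lem:gauss}
(a) Let $(s_n)$ be interior. For $t_i-s_n$ in a bounded set,
$\zeta_i(v)-(v-p_i)/h_n(p_i)\to0$, uniformly where either term is bounded. The
piecewise linear process with value $Z_i$ at $t_i-s_n$ converges weakly to the
Ornstein--Uhlenbeck process $Z$, uniformly on compact sets.

(b) Uniformly over $n$ and over intervals $A$ of length $2$, as $\delta\to0$,
\[
  \max\{|Z_i-Z_j|:t_i,t_j\in A,\ |t_i-t_j|\le2\delta\}\to0
  \quad\text{in probability.}
\]
The variables $\max_{t_i\in A}|Z_i|$ are uniformly tight. For each $z\ge0$,
each of the events $\{\min_{t_i\in A}Z_i\ge z\}$ and
$\{\max_{t_i\in A}Z_i\le-z\}$ has probability at least some $\kappa(z)>0$.

(c) Let $\Gamma_i$ be the partial sums of independent standard exponential
variables, and let $\psi_i(x)=\Phi^{-1}(\Pr(\Gamma_i\le x))$. For fixed $i$,
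$\zeta_i(x/n)\to\psi_i(x)$ and
$(Z_l)_{l\le i}\leadsto(\psi_l(\Gamma_l))_{l\le i}$. As $x\to\infty$,
\begin{equation}\label{eq:psi}
  \psi_i(x)^2=2x-(2i-1)\log x+O(1).
\end{equation}

(d) The variables
$\chi_k=\sup\{|U_{(\lceil nu\rceil)}-u|/h_n(u):|t(u)-k|\le2\}$ have moments of
all orders, bounded uniformly in $n$ and $|k|\le\ell_n-5$.
\end{lem}

\begin{proof}
(a) By symmetry we may take $s_n\le0$. Represent $U_{(i)}$ as
$\Gamma_i/\Gamma_{n+1}$. Choose a Brownian motion $W$ with
$\Gamma_i-i=W(i)+o(\sqrt i)$ almost surely \cite{kmt}. The ranks in question
tend to infinity, and $p_i$ is bounded away from $1$. So, uniformly,
\[
  \frac{U_{(i)}-p_i}{h_n(p_i)}
  =\frac{(\Gamma_i-i)-p_i(\Gamma_{n+1}-n-1)}{\Gamma_{n+1}h_n(p_i)}
  =\frac{W(i)-p_iW(n+1)}{\sqrt{i(1-p_i)}}+o_P(1).
\]
The last fractions are jointly distributed as $(Z_{t_i})$. In particular, the
distribution function of the left side converges uniformly to $\Phi$. This
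gives the first claim, and the second follows.

(b) If the first assertion fails, it fails along sequences $\delta\to0$, $n$
and $A$ such that $A$ contains two logit ranks within $2\delta$ of each other.
Since $t_{i+1}-t_i\ge\frac12\log(1+1/(i\wedge(n-i)))$, these intervals are
interior. This contradicts (a) and the continuity of $Z$.

For the other assertions, cut $A$ into a bounded number of intervals of length
$2\delta$ and recall that each $Z_i$ is standard normal. Tightness follows. For
small $\delta$, the scores in any one of these intervals all exceed $z$ with
probability at least $(1-\Phi(z+1))/2$. By association, these lower bounds
multiply.

(c) This follows from $(nU_{(l)})_{l\le i}\leadsto(\Gamma_l)_{l\le i}$ and the
tail formulas $\Pr(\Gamma_i>x)\sim x^{i-1}e^{-x}/(i-1)!$ and
$1-\Phi(z)\sim\Phi'(z)/z$.

(d) Take $k\le0$, and let $i_0$ be the smallest rank involved. For the $u$ in
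question and $i=\lceil nu\rceil$, we have $h_n(u)\ge\kappa p_i/\sqrt{i_0}$ and
$|u-p_i|\le1/n\le Ch_n(u)$. The sequence $U_{(i)}/p_i$ is a reverse martingale.
Doob's inequality and the moments of the beta law give, for $r>1$,
\[
  \Bigl\|\max_{i\ge i_0}|U_{(i)}/p_i-1|\Bigr\|_r
  \le C\|U_{(i_0)}/p_{i_0}-1\|_r\le Ci_0^{-1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bdh} Balkema, A. A. and de Haan, L. (1978). Limit distributions for
order statistics I. \emph{Theory Probab. Appl.} \textbf{23} 77--92.
\bibitem{bk1} Beare, B. K. and Kaji, T. (2025). A necessary and sufficient
condition for convergence in distribution of the quantile process in
$L^1(0,1)$. \emph{Bernoulli}, to appear. arXiv:2502.01254.
\bibitem{bk2} Beare, B. K. and Kaji, T. (2026). The integrated quantile process
under heavy tails. arXiv:2612.17959.
\bibitem{bf} Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory
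for the bootstrap. \emph{Ann. Statist.} \textbf{9} 1196--1217.
\bibitem{bgt} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987).
\emph{Regular Variation}. Cambridge Univ. Press.
\bibitem{chernoff} Chernoff, H. (1981). A note on an inequality involving the
normal distribution. \emph{Ann. Probab.} \textbf{9} 533--535.
\bibitem{cgj} Chernoff, H., Gastwirth, J. L. and Johns, M. V. (1967).
Asymptotic distribution of linear combinations of functions of order statistics
with applications to estimation. \emph{Ann. Math. Statist.} \textbf{38} 52--72.
\bibitem{cramer} Cram\'er, H. (1936). \"Uber eine Eigenschaft der normalen
Verteilungsfunktion. \emph{Math. Z.} \textbf{41} 405--414.
\bibitem{chm} Cs\"org\H{o}, S., Haeusler, E. and Mason, D. M. (1988). The
asymptotic distribution of trimmed sums. \emph{Ann. Probab.} \textbf{16}
672--699.
\bibitem{epw} Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association
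of random variables, with applications. \emph{Ann. Math. Statist.} \textbf{38}
1466--1474.
\bibitem{gp} Griffin, P. S. and Pruitt, W. E. (1989). Asymptotic normality and
subsequential limits of trimmed sums. \emph{Ann. Probab.} \textbf{17}
1186--1219.
\bibitem{hecker} Hecker, H. (1976). A characterization of the asymptotic
normality of linear combinations of order statistics from the uniform
distribution. \emph{Ann. Statist.} \textbf{4} 1244--1246.
\bibitem{kaji} Kaji, T. (2019). Asymptotic theory of $L$-statistics and
integrable empirical processes. arXiv:1910.07572.
\bibitem{kmt} Koml\'os, J., Major, P. and Tusn\'ady, G. (1976). An
approximation of partial sums of independent RV's, and the sample DF. II.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{34} 33--58.
\bibitem{ms90} Mason, D. M. and Shorack, G. R. (1990). Necessary and sufficient
conditions for asymptotic normality of trimmed $L$-statistics. \emph{J.
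Statist. Plann. Inference} \textbf{25} 111--139.
\bibitem{ms92} Mason, D. M. and Shorack, G. R. (1992). Necessary and sufficient
conditions for asymptotic normality of $L$-statistics. \emph{Ann. Probab.}
\textbf{20} 1779--1804.
\bibitem{newman} Newman, C. M. (1980). Normal fluctuations and the FKG
inequalities. \emph{Comm. Math. Phys.} \textbf{74} 119--128.
\bibitem{px} Papadatos, N. and Xifara, T. (2013). A simple method for obtaining
the maximal correlation coefficient and related characterizations. \emph{J.
Multivariate Anal.} \textbf{118} 102--114.
\bibitem{sh72} Shorack, G. R. (1972). Functions of order statistics. \emph{Ann.
Math. Statist.} \textbf{43} 412--427.
\bibitem{smirnov} Smirnov, N. V. (1952). Limit distributions for the terms of a
variational series. \emph{Amer. Math. Soc. Transl.} no.~67.
\bibitem{st73} Stigler, S. M. (1973). The asymptotic distribution of the
trimmed mean. \emph{Ann. Statist.} \textbf{1} 472--477.
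\bibitem{st74} Stigler, S. M. (1974). Linear functions of order statistics with
smooth weight functions. \emph{Ann. Statist.} \textbf{2} 676--693.
\bibitem{sm} Sz\'ekely, G. J. and M\'ori, T. F. (1985). An extremal property of
rectangular distributions. \emph{Statist. Probab. Lett.} \textbf{3} 107--109.
\end{thebibliography}

\end{document}
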